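\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\kg}{\mathfrak{k}} \nc{\pg}{\mathfrak{p}} \nc{\hg}{\mathfrak{h}}
\nc{\sog}{\mathfrak{so}} \nc{\sug}{\mathfrak{su}} \nc{\spg}{\mathfrak{sp}}
\nc{\eg}{\mathfrak{e}} \nc{\fg}{\mathfrak{f}}
\nc{\SO}{\mathrm{SO}} \nc{\SU}{\mathrm{SU}} \nc{\Spe}{\mathrm{Sp}}
\nc{\Eg}{\mathrm{E}} \nc{\Gg}{\mathrm{G}}
\nc{\RR}{\mathbb{R}} \nc{\one}{\mathbf{1}} \nc{\vp}{\varphi}
\nc{\cca}{\mathcal{C}} \nc{\mca}{\mathcal{M}}
\nc{\kil}{\operatorname{B}} \nc{\cas}{\operatorname{C}} \nc{\tr}{\operatorname{tr}}
\nc{\Ricci}{\operatorname{Ric}} \nc{\ricci}{\operatorname{Rc}} \nc{\scalar}{\operatorname{Sc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
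\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Aligned spaces with any number of factors]{Einstein metrics on aligned homogeneous spaces with any number of factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M=G_1\times\dots\times G_s/K$ be an aligned homogeneous space with $s\geq 2$ simple factors. We give a necessary and sufficient condition for the existence of an Einstein metric in a natural family of $s(s+1)/2$ parameters. The condition is an inequality in one variable for the roots of $s$ explicit quartics. It applies to every semisimple $K$ other than a power $\Spe(m)^r$, $r\geq 2$, and extends a theorem of Lauret and Will for $s=2$. When $K$ is simple and the spaces $G_i/K$ have irreducible, pairwise inequivalent isotropy representations, the condition decides whether $M$ has any invariant Einstein metric.
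\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

No criterion is known that decides whether a compact homogeneous space $M=G/K$ carries a $G$-invariant Einstein metric. The general existence theorems \cite{WZ2,BWZ,Bhm} depend on the topology of the set of intermediate subalgebras, and give no information when that topology is trivial (see \cite{BK}). In that situation, complete answers are mostly limited to classes with very few invariant metrics, where the Einstein equation reduces to one polynomial.

One such class was studied by Lauret and Will in \cite{Es2}. Let $G=G_1\times\dots\times G_s$, with $G_i$ compact and simple. The space $M=G/K$ is called {\it aligned} if the Killing forms of the $\ggo_i$ restrict to proportional definite forms on $\kg$; this means that $b_3(M)=s-1$ (see \cite{H3}). For $s=2$, the main theorem of \cite{Es2} deals with a $3$-parameter family of metrics. It finds the structural conditions needed for the family to contain an Einstein metric. Under these conditions, there is exactly one if $K$ is abelian, and for $K$ semisimple there is one if and only if a certain quartic has a real root. All these metrics are unstable. The case $H\times H/\Delta K$ had been treated in \cite{HHK}.

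Much less is known for $s\geq 3$. The isotropy representation then contains $s-1$ copies of $\kg$, so non-diagonal metrics are always present. It is proved in \cite{Rical} that normal metrics are not Einstein, except on the Ledger-Obata spaces $K^s/\Delta K$; the existence results of that paper are for $s=2$. More recently, Siffert \cite{Sff} found by elimination the Einstein metrics in certain families with prescribed permutation symmetry, on $H^3/\Delta K$ for several symmetric spaces $H/K$ and on $\SU(18)^4/\Delta\Spe(9)$.

In this paper $s$ is arbitrary, the factors may be different and no permutation symmetry is imposed. We assume that each projection $\pi_i(K)$ is a proper subgroup of $G_i$, and write $G_i/K$ for $G_i/\pi_i(K)$. The fibration
$$
K^s/\Delta K\longrightarrow M\longrightarrow G_1/K\times\dots\times G_s/K
$$
provides $G$-invariant metrics
$$
g=(x_1,\dots,x_s,A),
$$
where $x_i>0$ scales the standard metric of $G_i/K$ and $A$ is an {\it arbitrary} inner product on $\RR^s/\RR(1,\dots,1)$, which defines the metric on the fiber (see \S\ref{met-sec}). For $s=2$ this is the family of \cite{Es2}.

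Suppose that the Casimir operator of the isotropy representation of $G_i/K$ is $\cas_{\chi_i}=\kappa_iI$ and that $\kil_\kg=a_i\kil_{\ggo_i}|_\kg$ with $a_i>0$. We call $G_i/K$ {\it large} if $\kappa_i>a_i$ and {\it small} if $\kappa_i<a_i$. Equality never occurs, and the small spaces form just three families and six sporadic examples (see Lemma \ref{class}). We set $b_i:=\tfrac{1-a_i}{a_i}$ and attach to $G_i/K$ the quartics
\begin{equation}\label{quartic}
f_{i,t}(y):=2(\kappa_iy^2-a_i)(1+b_iy^2)-t(y-1)\big((1+2\kappa_i-a_i)y-a_i\big).
\end{equation}
Let $\tau_i$ be the least $t$ such that $f_{i,t}$ has a root in $J_i$, where $J_i:=(1,\infty)$ for a large space and $J_i:=(\tfrac{a_i}{1+2\kappa_i-a_i},1)$ for a small one. For $t\geq\tau_i$ there are three positive roots, counted with multiplicity, and we denote the middle one by $\xi_i(t)$. Finally, let $\tau:=\max\{\tau_1,\dots,\tau_s\}$.

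\begin{theorem}\label{main}
Let $M=G_1\times\dots\times G_s/K$, $s\geq 2$, be aligned. If some metric $g=(x_1,\dots,x_s,A)$ is Einstein, then $\cas_{\chi_i}=\kappa_iI$ for all $i$, and $K$ is either abelian, or semisimple with $\kil_\kg=a_i\kil_{\ggo_i}|_\kg$ for all $i$. Under these conditions, the following holds for Einstein metrics of this form, counted up to scaling.
\begin{enumerate}[{\rm (i)}]
\item If $K$ is abelian, then there is exactly one.

\item If $K$ is semisimple and every $G_i/K$ is large, then there are exactly two for $s=2$ and at least $2^s$ for $s\geq 3$. For $s=2$ there are at most two, whatever the factors.

\item If $K$ is semisimple and $\kg$ is not a sum of $r\geq 2$ copies of some $\spg(m)$, $m\geq 1$, then there is at least one if and only if
\begin{enumerate}[{\rm (a)}]
\item $\tau=\tau_i$ for some large $G_i/K$, or
\item $\displaystyle\sum_{i=1}^s\big(1+b_i\,\xi_i(t)^2\big)\geq t$ for some $t\geq\tau$.
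\end{enumerate}
Each of {\rm (a)} and {\rm (b)} is sufficient for every semisimple $K$.
\end{enumerate}
Every such Einstein metric is unstable, with coindex at least $s-1$.
\end{theorem}

The hard part is the necessity in (iii). The metrics that we construct are normal on the fiber. There may be other Einstein metrics, and we do not classify them. Instead, we bound the fiber of an arbitrary Einstein metric from above and from below (see \S\ref{non-sec}), and the two bounds together force (a) or (b).

Here are some consequences.
\begin{enumerate}[{\small $\bullet$}]
\item Let $\cca_s$ be the class of spaces with $K$ simple such that the isotropy representations of the $G_i/K$ are irreducible and pairwise inequivalent. The theorem decides the existence of a $G$-invariant Einstein metric on every space in $\cca_s$, for every $s$ (see \S\ref{C-sec}). For instance, $\Gg_2\times\SO(8)\times\SU(6)\times\Eg_6/\SU(3)$ has a $10$-dimensional space of invariant metrics and none of them is Einstein.

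\item For a fixed $K$, the structural conditions alone imply existence once $s$ is large enough (Corollary \ref{easy}).

\item The space $\SO(m+1)^s/\Delta\SO(m)$, $m\geq 4$, has an Einstein metric of the above form if and only if $s\geq m^2-m-3$ (Example \ref{spheres}).
\end{enumerate}

The restriction on $\kg$ in (iii) cannot simply be dropped (see Remark \ref{so4}). For $\kg=\spg(m)^r$ with a small factor present, we obtain a necessary and sufficient condition only when $s=2$ or when all the factors have the same constants.

\section{Aligned homogeneous spaces}\label{preli}

\subsection{Definition}
All groups are compact and connected, and they are named up to finite cover. Write $Z=(Z_1,\dots,Z_s)$ for $Z\in\kg\subset\ggo_1\oplus\dots\oplus\ggo_s$. The space $M=G/K$ is aligned if there are an invariant inner product $Q$ on $\kg\neq 0$ and numbers $a_i>0$ such that
$$
-a_i\kil_{\ggo_i}(Z_i,W_i)=Q(Z,W), \qquad\forall Z,W\in\kg, \quad i=1,\dots,s.
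$$
Let $\kg_0$ be the center of $\kg$ and $\kg_1,\kg_2,\dots$ its simple ideals. Then $-\kil_\kg=\lambda_lQ$ on $\kg_l$, where $\lambda_0=0$. We have $a_i\lambda_l<1$, since $\pi_i(\kg)$ is a proper subalgebra of the simple algebra $\ggo_i$.

Let $\ggo_i=\pi_i(\kg)\oplus\pg_i$ be the orthogonal decomposition, $n_i:=\dim\pg_i$ and $d:=\dim\kg$. The Casimir operator $\cas_{\chi_i}$ of $\pg_i$ with respect to $-\kil_{\ggo_i}$ is nonzero and satisfies $0\leq\cas_{\chi_i}\leq\tfrac12I$. The standard metric of $G_i/K$ has Ricci operator $\tfrac14I+\tfrac12\cas_{\chi_i}$ (see \cite{WZ1}).

\subsection{Invariant metrics}\label{met-sec}
We multiply vectors of $\RR^s$ coordinatewise. The unit is $\one=(1,\dots,1)$, the canonical basis is $\{e_i\}$, and $[z]$ is the diagonal matrix with diagonal $z$. The elements $v\otimes Z:=(v_1Z_1,\dots,v_sZ_s)$ satisfy $[v\otimes Z,v'\otimes Z']=vv'\otimes[Z,Z']$. Any hyperplane $V\subset\RR^s$ with $\one\notin V$ gives a reductive complement
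\begin{equation}\label{dec}
\pg=\pg_1\oplus\dots\oplus\pg_s\oplus(V\otimes\kg).
\end{equation}
Let $A$ be a positive semidefinite $s\times s$ matrix with kernel $\RR\one$, also viewed as a bilinear form. We define
$$
g=(x_1,\dots,x_s,A):=\sum_i x_i(-\kil_{\ggo_i})|_{\pg_i}+A\otimes Q.
$$
The resulting metric on $M$ does not depend on $V$. Matrices are used in the same way in \cite{CNN,NN} for Ledger-Obata spaces and in \cite{Sff} for $H^s/\Delta K$. Throughout the paper,
$$
D_i:=A_{ii}, \qquad w_i:=a_i/x_i, \qquad u_i:=D_iw_i.
$$

\subsection{Ricci curvature}
For an $A$-orthonormal basis $\{\vp_\alpha\}$ of $V$ and $v\in V$, put
\begin{equation}\label{R}
R(v,v):=2\sum_kv_k^2-2\sum_\alpha A(v\vp_\alpha,v\vp_\alpha)+\sum_{\alpha,\gamma}A(v,\vp_\alpha\vp_\gamma)^2.
\end{equation}
The next proof shows that the Ricci tensor of the fiber is $\tfrac14R\otimes(-\kil_\kg)$, for any $K$. Thus $R$ is a form on $\RR^s/\RR\one$ which depends only on $A$. We regard it as a symmetric matrix with $R\one=0$.

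\begin{proposition}\label{ric}
The decomposition \eqref{dec} is $\ricci(g)$-orthogonal,
$$
4\Ricci(g)|_{\pg_i}=\tfrac{1}{x_i}\big(I+2(1-u_i)\cas_{\chi_i}\big),
$$
and for $Z\in\kg_l$, $Z'\in\kg$,
$$
4\ricci(g)(v\otimes Z,v'\otimes Z')=\Big(\lambda_lR(v,v')+\sum_i(\tfrac1{a_i}-\lambda_l)w_i^2(Av)_i(Av')_i\Big)Q(Z,Z').
$$
\end{proposition}

\begin{proof}
By \cite[7.38]{Bss}, for a $g$-orthonormal basis $\{X_j\}$ adapted to \eqref{dec},
$$
\ricci(g)(X,X)=-\tfrac12\kil_\ggo(X,X)-\tfrac12\sum_{j,k}g([X,X_j]_\pg,X_k)^2+\tfrac14\sum_{j,k}g([X_j,X_k]_\pg,X)^2.
$$
Let $X\in\pg_i$. The Killing term and the terms with $X_j,X_k\in\pg_i$ give the Ricci tensor of the standard metric of $G_i/K$. Since $V\otimes\kg$ acts on $\pg_i$ by skew-symmetric maps, the other terms reduce to
$$
-\tfrac12\sum_{X_j\in\pg_i}|[X,X_j]_{V\otimes\kg}|^2=\tfrac12u_i\kil_{\ggo_i}(\cas_{\chi_i}X,X).
$$
Now let $X=v\otimes Z$. The terms of the first sum with $X_j\in\pg_i$ cancel the contribution of $\pg_i$ to the Killing term. The terms of the second sum with $X_j,X_k\in\pg_i$ give
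$$
-\tfrac14w_i^2(Av)_i^2\tr(\operatorname{ad}Z_i|_{\pg_i})^2=\tfrac14w_i^2(Av)_i^2(\tfrac1{a_i}-\lambda_l)Q(Z,Z).
$$
What remains is the Ricci tensor of the fiber, and its three parts give the three parts of \eqref{R}. The computation for two different vectors of $V\otimes\kg$ is the same.

For $X\in\pg_i$ paired with $v\otimes Z$, only terms with $X_j,X_k\in\pg_i$ survive, and they add up to a multiple of $\kil_{\ggo_i}(X,Z_i)=0$. For $X\in\pg_i$ paired with a vector of another $\pg_{i'}$, every term vanishes.
\end{proof}

We compute $R$ with two choices of $V$. First, fix $i$ and take $V=\{v:v_i=0\}$, a subalgebra with unit $\epsilon:=\one-e_i$. Put $\omega_k:=-A_{ik}$ for $k\neq i$, so that $\sum\omega_k=D_i$, and
$$
\omega(v):=\sum_{k\neq i}\omega_kv_k=A(\epsilon,v), \qquad v\in V.
$$
The $\omega_k$ may have either sign. Choose the basis $\vp_0,\dots,\vp_{s-2}$ so that
\begin{equation}\label{mu}
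\omega(\vp_\alpha\vp_\gamma)=\mu_\alpha\delta_{\alpha\gamma}, \qquad \vp_0=\epsilon/\sqrt{D_i}, \quad \mu_0=1.
\end{equation}
Define the matrices $(L_v)_{\alpha\gamma}:=A(\vp_\alpha,v\vp_\gamma)$ and $(N_v)_{\alpha\gamma}:=A(v,\vp_\alpha\vp_\gamma)$. As $L_v$ represents multiplication by $v$, we have $\sum v_k^2=\tr L_v^2$, and \eqref{R} becomes
\begin{equation}\label{R2}
R(v,v)=\|N_v\|^2-\|L_v-L_v^T\|^2.
\end{equation}
Since $L_\epsilon=I$ and $N_\epsilon$ is diagonal with entries $\mu_\alpha$,
\begin{equation}\label{Rii}
R(\epsilon,v)=\sum_\alpha\mu_\alpha A(v,\vp_\alpha^2), \qquad R_{ii}=1+\sum_{\alpha\geq 1}\mu_\alpha^2.
\end{equation}

The second choice compares $A$ with a normal metric on the fiber.

\begin{lemma}\label{comp}
Let $z_1,\dots,z_s>0$. If $[z]-A\geq 0$ and $Av=[z]v$, then
$$
R(v,v)\geq\sum_k\Big(3-\frac{2D_k}{z_k}\Big)v_k^2.
$$
Equality holds if $A=[z]-zz^T/\sum z_k$.
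\end{lemma}

\begin{proof}
The operator $S:=[z]^{-1}A$ is self-adjoint for the inner product $[z]$. Take an orthonormal eigenbasis $\phi_0\in\RR\one,\phi_1,\dots,\phi_{s-1}$, with eigenvalues $\sigma_0=0$ and $0<\sigma_\alpha\leq 1$ for $\alpha\geq 1$. Let $(E_{\alpha\gamma})$ be the symmetric matrix of $[v]$ in this basis. Then
$$
\sum_kv_k^2=\sum_{\alpha,\gamma\geq 0}E_{\alpha\gamma}^2, \qquad
\sum_k\frac{D_k}{z_k}v_k^2=\tr([v]^2S)=\sum_{\alpha,\gamma\geq 0}\sigma_\alpha E_{\alpha\gamma}^2.
$$
Apply \eqref{R} with $\vp_\alpha=\phi_\alpha/\sqrt{\sigma_\alpha}$, $\alpha\geq 1$. Since $Sv=v$, the difference between the two sides of the inequality is
$$
\sum_{\alpha,\gamma\geq 0}(\sigma_\alpha+\sigma_\gamma-1)E_{\alpha\gamma}^2
+\sum_{\alpha,\gamma\geq 1}\frac{1-\sigma_\alpha^2-\sigma_\gamma^2}{\sigma_\alpha\sigma_\gamma}E_{\alpha\gamma}^2.
$$
The terms with an index $0$ vanish, because $E_{0\gamma}\neq 0$ only if $\sigma_\gamma=1$. We are left with
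$$
\sum_{\alpha,\gamma\geq 1}\frac{(1-\sigma_\alpha)(1-\sigma_\gamma)(1+\sigma_\alpha+\sigma_\gamma)}{\sigma_\alpha\sigma_\gamma}E_{\alpha\gamma}^2\geq 0.
$$
For $A=[z]-zz^T/\sum z_k$, all the $\sigma_\alpha$ with $\alpha\geq 1$ equal $1$.
\end{proof}

\subsection{Large and small factors}
Let $H$ be simple and $K\subsetneq H$ semisimple, with $\cas_\chi=\kappa I$ and $\kil_\kg=a\kil_\hg|_\kg$. If $n=\dim H/K$, then $\kappa=d(1-a)/n$. The standard metric of $H/K$ is Einstein, so these spaces are known from the classifications of Cartan, Wolf \cite{Wlf} and Wang-Ziller \cite{WZ1}; see \cite[7.102, 7.106--7.109]{Bss} and the tables in \cite{LL,HHK}. The following facts are read off from those lists. That $\kappa\neq a$ was already noted in \cite{HHK}.

\begin{lemma}\label{class}
For $H/K$ as above, $\kappa\neq a$, and the following holds.
\begin{enumerate}[{\rm (i)}]
\item The small spaces are those marked with $*$ in Table \ref{tab} and $\Spe(rm)/\Spe(m)^r$, $r\geq 2$, which has $a=\tfrac{m+1}{rm+1}$ and $\kappa=\tfrac{2m+1}{2(rm+1)}$.
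\item If $\kg$ appears in Table \ref{tab} and $n<4d$, then $H/K$ appears in Table \ref{tab}.
\item If $\kg=\spg(m)$, $m\geq 5$, and $H/K$ is large, then $H$ is $\SO(m(2m+1))$ or $\SO((m-1)(2m+1))$, and $1/a\geq 28$.
\end{enumerate}
In particular, $2a<1+2\kappa$ in all cases (cf.\ \cite{DZ}).
\end{lemma}

\begin{table}
{\small
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c|c|c}
\kg & \hg & a & \kappa & \Lambda\leq & \tau> \\ \hline\hline
\sog(m),\ m\geq 5 & \sog(m+1)\ * & \frac{m-2}{m-1} & 1/2 & m^2-m & m^2-m-4\\
\sog(m),\ m\geq 5 & \sug(m) & \frac{m-2}{2m} & 1/2 & 17 & \\
\sog(5) & \sog(10) & 1/8 & 1/4 & 20 & \\
\sog(8) & \fg_4\ * & 2/3 & 7/18 & 10 & 16\\
\sog(8) & \eg_7 & 1/6 & 2/9 & 14 & \\
\sog(9) & \fg_4\ * & 7/9 & 1/2 & 15 & 16\\
\sog(9) & \sog(16) & 1/4 & 9/28 & 13 & \\
\sog(16) & \eg_8 & 7/15 & 1/2 & 13 & \\ \hline
\sug(3) & \ggo_2\ * & 3/4 & 1/3 & 10 & 120\\
\sug(3) & \sog(8) & 1/6 & 1/3 & 19 & \\
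\sug(3) & \sug(6) & 1/10 & 4/15 & 25 & \\ \hline
\ggo_2 & \sog(7)\ * & 4/5 & 2/5 & 13 & 16\\
\ggo_2 & \sog(8)\ * & 2/3 & 1/3 & 9 & 16\\ \hline
\fg_4 & \eg_6\ * & 3/4 & 1/2 & 14 & 16\\ \hline
\spg(3) & \sug(6)\ * & 2/3 & 1/2 & 12 & 11.4\\
\spg(3) & \sog(14) & 1/6 & 1/4 & 15 & \\ \hline
\spg(4) & \sug(8)\ * & 5/8 & 1/2 & 12 & 8.8\\
\spg(4) & \eg_6 & 5/12 & 1/2 & 13.1 & \\ \hline
\spg(m),\ m\geq 5 & \sug(2m)\ * & \frac{m+1}{2m} & 1/2 & & \\ \hline\hline
\end{array}
$$}
\caption{The small spaces with $K$ simple ($*$), and the large spaces with the same $\kg$ and $n<4d$. Here $\Lambda:=\frac{(1+2\kappa)^2-4a\kappa}{a(1-a)}$. The bounds for $\tau$ are proved in \S\ref{proof-sec}.}\label{tab}
\end{table}

\section{Einstein metrics}\label{E-sec}

By Proposition \ref{ric} and \eqref{Rii}, the Ricci curvature of $e_i\otimes Z$ is positive. We may therefore normalize all Einstein metrics by $\Ricci(g)=\tfrac14I$. When $\cas_{\chi_i}=\kappa_iI$, we set
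$$
\ell_i:=1+2\kappa_i, \qquad \psi_i(u):=\ell_iu-2\kappa_iu^2.
$$
Since $0<\kappa_i\leq\tfrac12$, $\psi_i$ is an increasing and strictly concave bijection of $[0,1]$.

\begin{theorem}\label{struct}
If $g=(x_1,\dots,x_s,A)$ is Einstein, then $\cas_{\chi_i}=\kappa_iI$ for all $i$ and $-\kil_\kg=\lambda Q$ for some $\lambda\geq 0$. Under these conditions, $\Ricci(g)=\tfrac14I$ if and only if
\begin{align}
A&=\lambda R+A[\beta]A, \qquad\mbox{where}\quad \beta_i:=(\tfrac1{a_i}-\lambda)w_i^2, \label{E1}\\
a_iD_i&=\psi_i(u_i), \qquad i=1,\dots,s. \label{E2}
\end{align}
Every solution satisfies $\tfrac{a_i\lambda}{\ell_i-a_i\lambda}<u_i<1$ and $a_iD_i<1$.
\end{theorem}

\begin{proof}
By Proposition \ref{ric}, $\Ricci(g)=\tfrac14I$ means that $I+2(1-u_i)\cas_{\chi_i}=x_iI$ and that \eqref{E1} holds with $\lambda=\lambda_l$ whenever $\kg_l\neq 0$. Since $R_{ii}\geq 1$ and $A_{ik}\neq 0$ for some $k\neq i$, the $(i,i)$ entry of \eqref{E1} gives
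\begin{equation}\label{ineq}
x_iu_i=a_iD_i>a_i\lambda+(1-a_i\lambda)u_i^2.
\end{equation}
If $u_i=1$, then $x_i=1$, contradicting \eqref{ineq}. Thus $\cas_{\chi_i}=\kappa_iI$ and $x_i=\ell_i-2\kappa_iu_i$, which is \eqref{E2}. Now \eqref{ineq} reads
\begin{equation}\label{ineq2}
(1-u_i)\big((\ell_i-a_i\lambda)u_i-a_i\lambda\big)>0.
\end{equation}

Suppose that \eqref{E1} holds for two values of $\lambda$. Then $A=A[w^2/a]A$ and $R=A[w^2]A$. The first equation is \eqref{E1} with $\lambda=0$, so $u_i<1$ by \eqref{ineq2} and $a_iD_i<1$ for all $i$. If $a_i$ is the largest of the $a_k$, the two equations give $1\leq R_{ii}\leq a_iD_i$, a contradiction. Hence only one $\lambda$ occurs. The last assertion follows from \eqref{ineq2}, because $2a_i\lambda<\ell_i$ (by Lemma \ref{class} if $\lambda>0$).
\end{proof}

The {\it coindex} of an Einstein metric is the largest dimension of a subspace on which the Hessian of the scalar curvature $\scalar$, restricted to the $G$-invariant metrics of the same volume, is positive definite.

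\begin{proposition}\label{stab}
Any Einstein metric $g=(x_1,\dots,x_s,A)$ has coindex at least $s-1$.
\end{proposition}

\begin{proof}
Fix $A$ and use the coordinates $\log w_i$. The first variation of $\scalar$ is $-\ricci$, so
$$
\frac{\partial\scalar}{\partial\log w_i}=\tr\Ricci(g)|_{\pg_i}=\frac{n_i}{4a_i}(\ell_iw_i-2\kappa_iD_iw_i^2).
$$
The Hessian is therefore diagonal, with entries $\tfrac{n_iw_i}{4a_i}(\ell_i-4\kappa_iu_i)>0$. Fixing the volume is one linear condition in these coordinates.
\end{proof}

\subsection{$K$ abelian}
Here $M$ is a torus bundle; see \cite{WZ3,Bhm} for related existence theorems, and \cite{Es2} for $s=2$.

\begin{proof}[Proof of Theorem \ref{main}, {\rm (i)}]
For $D\geq 0$, let $u=\psi_i^{-1}(\min\{a_iD,1\})$ and $\hat\beta_i(D):=a_i/(\ell_i-2\kappa_iu)^2$. This function is positive, continuous and nondecreasing, and it equals $a_i$ for $a_iD\geq 1$. By Theorem \ref{struct}, an Einstein metric is determined by $A$, and
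\begin{equation}\label{ab}
A=A\,[\hat\beta_1(D_1),\dots,\hat\beta_s(D_s)]\,A.
\end{equation}
Conversely, the diagonal entries of \eqref{ab} give $D_i\hat\beta_i(D_i)<1$. Thus $a_iD_i<1$, and $A$ defines a solution of \eqref{E1} and \eqref{E2}.

On the cone of inner products on $\RR^s/\RR\one$, consider
$$
F(A):=\log\det A-\sum_i\int_0^{D_i}\hat\beta_i(D)\,dD.
$$
Every tangent vector at $A$ has the form $AXA$ with $X$ symmetric, and the derivative of $F$ in this direction is $\tr X(A-A[\hat\beta]A)$. So \eqref{ab} is the equation for a critical point. The function $F$ is strictly concave and tends to $-\infty$ at the boundary of the cone and at infinity. It therefore has exactly one critical point.
\end{proof}

\subsection{$K$ semisimple}\label{ss-sec}
From now on $K$ is semisimple, the structural conditions of Theorem \ref{struct} hold and $Q=-\kil_\kg$. Thus $\lambda=1$, the $a_i$ are the constants of \S\ref{intro}, $\beta_i=b_iw_i^2$, and $D_i>1$ for any Einstein metric. We drop the index $i$ when dealing with a single factor.

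We first describe the quartics \eqref{quartic}. Define
\begin{gather*}
q(p,y):=a(1+2p+by^2)-\ell y+2\kappa(1-p)y^2,\\
T(y):=\frac{2(\kappa y^2-a)(1+by^2)}{(y-1)((\ell-a)y-a)}.
\end{gather*}
Then
\begin{equation}\label{fq}
f_t(y)=-t\,q\Big(\frac{1+by^2}{t},y\Big)=(y-1)\big((\ell-a)y-a\big)\big(T(y)-t\big).
\end{equation}
The function $T$ is positive on $J$ and tends to $\infty$ at both ends, so $\tau_i=\min_JT$. For $t\geq\tau_i$, $f_t$ has two roots in $J$, counted with multiplicity. It has another positive root outside $J$, since $f_t(0)<0$, $f_t(1)=2(\kappa-a)/a$ and the leading coefficient is positive. There is no cubic term, so by Descartes' rule these are all the positive roots. We call them $\eta(t)\leq\xi(t)\leq\zeta(t)$. They are continuous in $t$, and:
\begin{enumerate}[{\small $\bullet$}]
\item for $y>0$, $f_t(y)\geq 0$ if and only if $y\in[\eta,\xi]\cup[\zeta,\infty)$;
\item for a small factor, $\eta\leq\xi<1<\zeta$;
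\item for a large factor, $\eta<1<\xi\leq\zeta$, the function $\xi$ is decreasing, and $\xi(\tau_i)=\zeta(\tau_i)$.
\end{enumerate}
In both cases $\xi$ is bounded and $\zeta(t)\to\infty$. From $T(\zeta(t))=t$ we get
\begin{equation}\label{lim}
\lim_{t\to\infty}\frac{1+b\zeta(t)^2}{t}=\frac{\ell-a}{2\kappa}>1.
\end{equation}

\begin{proposition}\label{constr}
Suppose that $t,y_1,\dots,y_s>0$ satisfy
\begin{equation}\label{sys}
f_{1,t}(y_1)=\dots=f_{s,t}(y_s)=0, \qquad \sum_i(1+b_iy_i^2)=t.
\end{equation}
Set $p_i:=(1+b_iy_i^2)/t$ and $z_i:=(t+2)p_i$. Then the metric given by
$$
x_i=\frac{a_iz_i}{y_i}, \qquad A=[z]-\frac{zz^T}{t+2},
$$
is Einstein. If $s\geq 3$, different solutions of \eqref{sys} give non-proportional metrics.
\end{proposition}

\begin{proof}
We have $\sum z_i=t+2$, $D_i=z_i(1-p_i)$, $w_i=y_i/z_i$ and $z_i=1+2p_i+b_iy_i^2$. If $\sum z_iv_i=0$, then $Av=[z]v$, and Lemma \ref{comp} gives
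$$
R(v,v)+\sum\beta_i(Av)_i^2=\sum(1+2p_i+b_iy_i^2)v_i^2=A(v,v).
$$
This is \eqref{E1}. Since $u_i=(1-p_i)y_i$, equation \eqref{E2} is $q_i(p_i,y_i)=0$, which holds by \eqref{fq}. For distinct $i,j,k$ we have $z_i=A_{ii}-A_{ij}A_{ik}/A_{jk}$, so the normalized metric determines $z_i$ and $y_i$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{main}, {\rm (iii)}]
The function $\Phi(t):=\sum(1+b_k\xi_k(t)^2)-t$ is continuous on $[\tau,\infty)$ and tends to $-\infty$. If (b) holds, it has a zero, which solves \eqref{sys}. Suppose that (b) fails and that (a) holds for the index $i$. Replace $\xi_i$ by $\zeta_i$ in $\Phi$. The new function takes the value $\Phi(\tau)<0$ at $\tau$ and tends to $+\infty$ by \eqref{lim}, so it has a zero.
\end{proof}

\begin{corollary}\label{easy}
Let $s_0$ be the number of small factors. If $s_0+\sum_{i\ \mathrm{large}}1/a_i\geq\tau_j$ for every small factor $G_j/K$, then some $g=(x_1,\dots,x_s,A)$ is Einstein. For a fixed $K$, this holds for all sufficiently large $s$.
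\end{corollary}

\begin{proof}
If (a) fails, then (b) holds at $t=\tau$, since $1+b_i\xi_i^2>1/a_i$ for a large factor. By Lemma \ref{class}, each $K$ has only finitely many small factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, {\rm (ii)}]
Let $s\geq 3$ and let all factors be large. For $p\in(0,1]$ we have $q_i(p,1)=2p(a_i-\kappa_i)<0$. So $q_i(p,\cdot)$ has roots $0<y_i^-(p)<1<y_i^+(p)$, which extend continuously to $p=0$. Choose a sign for each $i$ and set $t_i(p):=(1+b_iy_i^\pm(p)^2)/p$. Maximize
$$
\sum_i\int_0^{p_i}\log t_i(p)\,dp \qquad\mbox{on}\quad \Big\{p_i\geq 0,\ \sum p_i=1\Big\}.
$$
The maximum is interior, because $t_i(p)\to\infty$ as $p\to 0$. There all the $t_i(p_i)$ have a common value $t$, which solves \eqref{sys} with $y_i=y_i^\pm(p_i)$. The $2^s$ choices of signs give different solutions.

Let $s=2$, with arbitrary factors. Then $D_1=D_2=:D$ and $R_{11}=1$. By Theorem \ref{struct}, the Einstein metrics correspond to the zeros of
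\begin{equation}\label{s2}
\Psi(D):=1-D+\sum_{i=1}^2b_i\,\psi_i^{-1}(a_iD)^2, \qquad 0<D<\min\{\tfrac1{a_1},\tfrac1{a_2}\}.
\end{equation}
This function is strictly convex and positive at both endpoints, so it has at most two zeros. For a large factor, $a<\tfrac12$, so $\nu:=b^{-1/2}<1$. Using $\kappa>a=\nu^2/(1+\nu^2)$, we get
$$
2\psi(\tfrac\nu2)-3a>\nu+a\nu(2-\nu)-3a=\frac{\nu(1-\nu)^3}{1+\nu^2}>0.
$$
Hence $b\,\psi^{-1}(\tfrac32a)^2<\tfrac14$. If both factors are large, then $\Psi(\tfrac32)<0$ and there are two zeros.
\end{proof}

The discriminant of $q(p,\cdot)$ is the convex quadratic polynomial
$$
\Delta(p):=(\ell-2a)^2-8a(1-a+\kappa)p+16a\kappa p^2.
$$
It solves the case of equal constants. For $s=2$, the condition below is the one found in \cite{HHK}.

\begin{proposition}\label{equal}
If $(a_i,\kappa_i)=(a,\kappa)$ for all $i$, then some $g=(x_1,\dots,x_s,A)$ is Einstein if and only if $\Delta(1/s)\geq 0$.
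\end{proposition}

\begin{proof}
A real root $y$ of $q(1/s,\cdot)$ is positive and solves \eqref{sys} with all $y_i=y$.

Conversely, let $g$ be Einstein and let $\mu_\alpha^i$ be the numbers \eqref{mu} for the index $i$. Then
$$
\sum_{\alpha\geq 0}\mu^i_\alpha=-\sum_kA_{ik}\sum_\alpha\big((\vp_\alpha)_k-(\vp_\alpha)_i\big)^2.
$$
The right side is the same for all orthonormal bases of $\RR^s/\RR\one$. Its sum over $i$ is therefore $2\sum A(\vp_\alpha,\vp_\alpha)=2(s-1)$. Thus the $s(s-2)$ numbers $\mu_\alpha^i$ with $\alpha\geq 1$ add up to $s-2$, and their squares add up to at least $(s-2)/s$. Also, $\sum_iA_{ik}^2\geq\tfrac{s}{s-1}D_k^2$, because $A\one=0$. Taking the trace of \eqref{E1} and using \eqref{Rii}, we find an index $i$ with
$$
D_i\geq 1+\frac{s-2}{s^2}+\frac{s}{s-1}bu_i^2.
$$
By \eqref{E2}, this says that $q(\tfrac1s,\tfrac{s}{s-1}u_i)\leq 0$, so $\Delta(1/s)\geq 0$.
\end{proof}

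\begin{example}\label{spheres}
For $\SO(m+1)/\SO(m)$, $m\geq 4$, the number $\Delta(1/s)$ has the sign of
$$
s^2-(m-2)(m+1)s+2(m-1)(m-2).
$$
This equals $12-4m<0$ at $s=2$ and at $s=m^2-m-4$, and $m^2-5m+7>0$ at $s=m^2-m-3$. So $\SO(m+1)^s/\Delta\SO(m)$ has an Einstein metric $(x_1,\dots,x_s,A)$ exactly when $s\geq m^2-m-3$.
\end{example}

\section{Non-existence}\label{non-sec}

In this section, we prove the necessity in Theorem \ref{main}, (iii). We keep the setting of \S\ref{ss-sec} and fix a solution $g$ of \eqref{E1} and \eqref{E2}.

\subsection{Two bounds for the fiber}
By \eqref{Rii}, the $(i,i)$ entry of \eqref{E1} is
\begin{equation}\label{mi}
m_i:=D_i-1-b_iu_i^2=\sum_{\alpha\geq 1}\mu_\alpha^2+\sum_{k\neq i}\beta_k\omega_k^2>0.
\end{equation}
Both bounds are expressed in terms of the cubics
$$
h_i(p):=2p^3-3p^2+D_ip-m_i=(1-p)^2(1+2p)+b_iu_i^2-D_i(1-p).
$$
Note that $h_i<0$ on $(-\infty,0]$ and $h_i>0$ on $[1,\infty)$. Let $p_i$ and $\bar p_i$ be the smallest and the largest real root of $h_i$, and set
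$$
z_i:=\frac{D_i}{1-p_i}, \qquad \bar z_i:=\frac{D_i}{1-\bar p_i}, \qquad c_i:=\frac{p_i}{z_i}=\frac{p_i(1-p_i)}{D_i}.
$$
For a fixed $i$, we put $\rho_k:=\omega_k/z_i$ for $k\neq i$. Then
\begin{equation}\label{sum}
p_i+\sum_{k\neq i}\rho_k=1.
\end{equation}

The first bound is proved by a sliding argument, of the kind familiar from maximum principles.

\begin{lemma}\label{upper}
$\rho_k^2\leq c_i(\bar z_k-D_k)$ for all $k\neq i$.
\end{lemma}

\begin{proof}
For $\theta\geq 1$, define $z'$ by $z'_i=z_i$ and $z'_k=\theta\bar z_k$ for $k\neq i$. Since $z_i>D_i$, the matrix $[z']-A$ is positive definite for large $\theta$. Suppose that for some $\theta>1$ it is positive semidefinite, with $v\neq 0$ in its kernel. By \eqref{E1} and Lemma \ref{comp},
$$
0\geq\sum_k\Big(3-\frac{2D_k}{z'_k}+\beta_k(z'_k)^2-z'_k\Big)v_k^2
=\sum_k\Big(\frac{z'_kv_k}{D_k}\Big)^2h_k\Big(1-\frac{D_k}{z'_k}\Big).
$$
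The value of $h_k$ here is zero for $k=i$ and positive for $k\neq i$. So $v\in\RR e_i$, contradicting $z_i>D_i$. Hence $[z']-A\geq 0$ for $\theta=1$. Its principal minor with indices $i,k$ gives $\omega_k^2\leq p_iz_i(\bar z_k-D_k)$.
\end{proof}

\begin{lemma}\label{lower}
If $c_i\leq\tfrac5{54}$, then $\rho_k(1-\rho_k)\leq c_iD_k$ for all $k\neq i$.
\end{lemma}

\begin{proof}
We use the basis \eqref{mu} and first show that $\mu_\alpha\leq p_i$ for all $\alpha\geq 1$. This is vacuous for $s=2$. For $s\geq 3$, order the basis so that $\mu:=\mu_1$ has the largest absolute value among $\mu_1,\dots,\mu_{s-2}$. Put $v:=\vp_1$, $L:=L_v$ and $B:=\sum_{k\neq i}\beta_k(Av)_k^2$. By \eqref{mu}, $(Av)_i=0$, $\omega_kv_k=\mu(Av)_k$ for $k\neq i$, and
\begin{equation}\label{symm}
\omega(v\vp_\alpha\vp_\gamma)=\mu(N_v)_{\alpha\gamma}=\mu_\alpha L_{\alpha\gamma}=\mu_\gamma L_{\gamma\alpha}.
\end{equation}
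Define $v'\in V$ by $(Av')_k=\omega_kv_k^2$ for $k\neq i$. Then $A(\epsilon,v')=\mu$ and
$$
A(v',\vp_\alpha^2)=\omega\big((v\vp_\alpha)^2\big)=\sum_\gamma\mu_\gamma L_{\gamma\alpha}^2.
$$
Evaluating \eqref{E1} at $(v,v)$ and at $(\epsilon,v')$, and using \eqref{R2} and \eqref{Rii}, we obtain
\begin{align*}
1&=\|N_v\|^2-\|L-L^T\|^2+B,\\
\mu&=\sum_{\alpha,\gamma}\mu_\alpha\mu_\gamma L_{\alpha\gamma}^2+\beta_iD_i\mu+\mu^2B.
\end{align*}
By \eqref{symm}, $\mu^2\|N_v\|^2=\sum\mu_\alpha\mu_\gamma L_{\alpha\gamma}L_{\gamma\alpha}$. Eliminating $B$ therefore gives
$$
\mu(1-\beta_iD_i-\mu)=\sum_{\alpha,\gamma\geq 0}\big(\mu^2+\tfrac12\mu_\alpha\mu_\gamma\big)(L_{\alpha\gamma}-L_{\gamma\alpha})^2.
$$
Now $L_{\alpha0}=\delta_{\alpha1}/\sqrt{D_i}$ and $L_{0\alpha}=\mu\delta_{\alpha1}/\sqrt{D_i}$. So the terms with an index $0$ contribute $\mu(1+2\mu)(1-\mu)^2/D_i$, and
$$
-\mu\,h_i(\mu)=D_i\sum_{\alpha,\gamma\geq 1}\big(\mu^2+\tfrac12\mu_\alpha\mu_\gamma\big)(L_{\alpha\gamma}-L_{\gamma\alpha})^2.
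$$
The right side is nonnegative by the choice of $\mu$. It follows that $\mu\geq 0$ and $h_i(\mu)\leq 0$.

Suppose that $\mu>p_i$. Then $h_i$ has three real roots $p_i\leq p'\leq\bar p_i<1$, with $p'\leq\mu$. Their sum is $\tfrac32$, so $p_i\leq\tfrac12$ and $D_i=2(p_ip'+p_i\bar p_i+p'\bar p_i)\leq\tfrac32$. By \eqref{mi}, $2p_ip'\bar p_i=m_i>(p')^2$, and so $p'<2p_i$. Thus $\tfrac32<3p_i+1$, that is, $p_i>\tfrac16$. This gives $c_i>\tfrac5{36}\cdot\tfrac23=\tfrac5{54}$, contrary to the hypothesis.

We conclude that $\mu_\alpha\leq p_i$ for $\alpha\geq 1$. Equivalently,
$$
\omega(\vp^2)\leq p_iA(\vp,\vp)+\frac{1-p_i}{D_i}\,\omega(\vp)^2, \qquad\forall\vp\in V.
$$
Take $\vp=e_k$ and divide by $z_i$.
\end{proof}

\subsection{From the cubics to the quartics}
We now consider a single factor. Set
$$
P(t):=\frac{1+b\,\xi(t)^2}{t}, \qquad \Theta(t):=\frac{(t+2)^{3/2}}{(t-2)^{1/2}}, \qquad \Lambda:=\frac{\ell^2-4a\kappa}{a(1-a)}.
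$$
On $[4,\infty)$, the function $\Theta$ is increasing and $\Theta(t)>t+4$.

\begin{lemma}\label{link}
Let $0<p<1$ and $t:=\tfrac{D}{p(1-p)}-2$. Suppose that $h(p)=0$, or that $h(p)\leq 0$ and $p\leq\tfrac12$.
\begin{enumerate}[{\rm (i)}]
\item There is $y>0$ with $p=(1+by^2)/t$ and $f_t(y)\geq 0$. If $h(p)=0$, then $y=u/(1-p)$ and $f_t(y)=0$.
\item Suppose also that $t\geq\max\{\tau,4\}$, and that either the factor is large with $n\geq 4d$, or $\Theta(t)>\Lambda$. Then $p\leq P(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $u'\geq u$ by $b(u')^2=bu^2-h(p)$ and let $y:=u'/(1-p)$. Then $1+2p+by^2=D/(1-p)=(t+2)p$. By \eqref{E2},
$$
-(1-p)\,q(p,y)=\psi(u')-\psi(u).
$$
This is zero if $h(p)=0$. If $p\leq\tfrac12$, then $3p-2p^2\leq 1<D$, so
$$
b(u')^2=D-1-p(D-3p+2p^2)<D-1<b.
$$
Thus $u\leq u'<1$ and $\psi(u')\geq\psi(u)$. Now apply \eqref{fq}.

(ii) Suppose that $p>P(t)$. Then $y\geq\zeta(t)$. For $t'\geq t$, let $\pi(t'):=(1+b\zeta(t')^2)/t'$, and let $p_+(t')<1$ be the larger solution $X$ of $(t'+2)X(1-X)=1$. Since $D>1$, we have $\pi(t)\leq p\leq p_+(t)$. By \eqref{lim}, each of the equations $\pi(t')=1$ and $\pi(t')=p_+(t')$ has a solution $t'\geq t$.

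Assume that the factor is large with $n\geq 4d$. Take $t'$ with $\pi(t')=1$, and write $\zeta=\zeta(t')$ and $\nu=b\zeta^2$. Then $t'=1+\nu$, and $q(1,\zeta)=0$ gives $\ell\zeta=a(\nu+3)$. Using $\kappa\zeta^2=a\nu d/n$, we compute
\begin{align*}
\zeta f_{t'}'(\zeta)&=(1+\nu)\big(\ell\zeta-2(1-a)\zeta^2\big)+4\nu(\kappa\zeta^2-a)\\
&=a\big(3-2\nu-(1-\tfrac{4d}{n})\nu^2\big).
\end{align*}
This is negative, since $\nu>b>(1-a)/\kappa=n/d\geq 4$. That is impossible at the largest root of $f_{t'}$.

Assume that $\Theta(t)>\Lambda$. Take $t'$ with $\pi:=\pi(t')=p_+(t')$ and let $W:=(1-\pi)\zeta(t')$. Since $1+2\pi+b\zeta(t')^2=1/(1-\pi)$ and $q(\pi,\zeta(t'))=0$,
$$
bW^2=\pi(1-\pi)(2\pi-1)=\frac1{\Theta(t')}, \qquad a=\ell W-2\kappa W^2.
$$
The second equation gives $\ell W\geq a$ and
$$
(a/W)^2=\ell^2-2\kappa\ell W-2\kappa a\leq\ell^2-4a\kappa.
$$
Hence $\Theta(t)\leq\Theta(t')=1/(bW^2)\leq\Lambda$, a contradiction.
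\end{proof}

\begin{proposition}\label{nec}
Assume that
\begin{enumerate}[{\rm (1)}]
\item $\tau=\tau_j$ for some small factor, and $\tau\geq 8.8$;
\item every small factor has $a_k\geq\tfrac12$;
\item every factor either is large with $n_k\geq 4d$, or satisfies $\Lambda_k<\Theta(\tau)$.
\end{enumerate}
If some $g=(x_1,\dots,x_s,A)$ is Einstein, then condition {\rm (b)} of Theorem \ref{main} holds.
\end{proposition}

\begin{proof}
By \eqref{E2},
$$
h_j(1-u_j)=2u_j^2(1-u_j)(1-\kappa_j/a_j)>0,
$$
so $p_j<1-u_j$. Thus $u_j/(1-p_j)$ lies in $(u_j,1)\subset J_j$, and Lemma \ref{link}, (i) gives $1/c_j-2\geq\tau_j$. Choose $i$ such that $c:=c_i$ is minimal, and put $t:=1/c-2$. Then $t\geq\tau$ and $c\leq\tfrac5{54}$. So Lemma \ref{lower} applies to $i$, and Lemma \ref{link}, (ii) applies to every factor at every parameter $\geq t$. In particular, $p_i\leq P_i(t)$.

Condition (b) says that $\sum P_k(t)\geq 1$. By \eqref{sum}, it suffices to prove that $\rho_k\leq P_k(t)$ for $k\neq i$.

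Since $cD_k\leq p_k(1-p_k)$, there is $0<r\leq\min\{p_k,\tfrac12\}$ with $r(1-r)=cD_k$. Then $h_k(r)\leq 0$, so $r\leq P_k(t)$ by Lemma \ref{link}. By Lemma \ref{lower}, either $\rho_k\leq r$, and we are done, or $\rho_k\geq 1-r$.

In the second case, adding the inequalities of Lemmas \ref{upper} and \ref{lower} gives
$$
1-r\leq\rho_k\leq c\bar z_k=\frac{r(1-r)}{1-\bar p_k}.
$$
Hence $1-\bar p_k\leq r\leq\tfrac12$, and so $\bar t:=\tfrac{D_k}{\bar p_k(1-\bar p_k)}-2\geq t$. Lemma \ref{link} now gives $\tfrac12\leq\bar p_k\leq P_k(\bar t)$. A small factor has $P_k(\bar t)<1/(a_k\bar t)<\tfrac12$, so $G_k/K$ is large. Therefore $\xi_k$ is decreasing, and so is $(t+2)P_k(t)$. We conclude that
$$
\rho_k\leq c\bar z_k=c(\bar t+2)\bar p_k\leq c(\bar t+2)P_k(\bar t)\leq c(t+2)P_k(t)=P_k(t),
$$
as required.
\end{proof}

\subsection{End of the proof}\label{proof-sec}
We first verify the last column of Table \ref{tab}. For a small factor and $y\in J$, we have $q(p,y)=0$ exactly when $p=(1+by^2)/T(y)$. These values of $p$ fill an interval $(0,p^*]$, on which $\Delta\geq 0$. At $p=p^*$ the root $y$ is double, so $p^*$ is the smaller root of $\Delta$. Clearly $\tau_i>1/p^*$, and hence
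$$
\Delta(1/N)<0 \quad\Longrightarrow\quad \tau_i>N.
$$
Substituting $N=m^2-m-4$ (see Example \ref{spheres}), $N=16$ or $N=120$ gives all the entries except those for $\spg(3)$ and $\spg(4)$. These two are equivalent to the positivity on $J$ of
$$
-3y^4+89.2y^2-136.8y+53.6 \quad\mbox{and}\quad -4.8y^4+94.8y^2-140.8y+54.
$$
At $y=0.8$ their values are $0.0192$ and $0.06592$, and their derivatives are $-0.224$ and $1.0496$. Both second derivatives exceed $130$ on $[0,1]$, so both polynomials are positive there.

\begin{proof}[Proof of necessity in Theorem \ref{main}, {\rm (iii)}]
Suppose that there is an Einstein metric and that (a) fails. Then $\tau=\tau_j$ for a small factor. By Lemma \ref{class} and the hypothesis on $\kg$, the algebra $\kg$ appears in Table \ref{tab}.

Assume that $\kg$ is not $\spg(m)$, $m\geq 5$. Conditions (1) and (2) of Proposition \ref{nec} are visible in the table. By Lemma \ref{class}, a factor which is not in the table is large with $n_k\geq 4d$. A factor in the table has $\Lambda_k\leq 13.1<\Theta(8.8)$ if $\kg=\spg(4)$, and $\Lambda_k<\tau+4$ otherwise. So (3) holds too, and (b) follows.

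Let $\kg=\spg(m)$, $m\geq 5$. The small factor has $\kappa=\tfrac12$ and $\tfrac12<a\leq\tfrac35$, which gives $\tau\leq T(\tfrac45)<9$. If there is a large factor, then it has $1/a_k\geq 28$, and (b) holds at $t=\tau$. Otherwise all factors have the same constants, and $\Delta(1/s)\geq 0$ by Proposition \ref{equal}. As $\Delta(\tfrac12)=4(2a-1)(a-1)<0$, this forces $1/s\leq p^*$. So there is $y\in J$ with $t:=T(y)=s(1+by^2)$. Then $t\geq\tau$ and $y\leq\xi(t)$, which gives (b).
\end{proof}

Together with the results of \S\ref{E-sec}, this proves Theorem \ref{main}.

\begin{remark}\label{so4}
The space $\SO(5)\times\SU(4)/\SO(4)$ has $\kg=\spg(1)^2$, $a_1=\tfrac23$, $a_2=\tfrac14$ and $\kappa_1=\kappa_2=\tfrac12$. It has two Einstein metrics of our form, because $\Psi(1.35)<0$ in \eqref{s2}. Its first factor has the same constants as $\SU(6)/\Spe(3)$, so $\tau_1>11.4>T_2(1.45)$. Thus (a) fails, and the left side of (b) is less than $\tfrac32+1+3\cdot 1.45^2<9$. So the criterion is not necessary for this $\kg$.
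\end{remark}

\section{The classes $\cca_s$}\label{C-sec}

Let $M\in\cca_s$, that is, $K$ is simple and $\pg_1,\dots,\pg_s$ are irreducible and pairwise inequivalent. No $\pg_i$ is equivalent to $\kg$, since $\kappa_i\neq a_i$. As the adjoint representation is absolutely irreducible, Schur's lemma shows that every $G$-invariant metric has the form $(x_1,\dots,x_s,A)$. The structural conditions hold automatically.

\begin{corollary}\label{Cs}
A space in $\cca_s$, $s\geq 2$, admits a $G$-invariant Einstein metric if and only if condition {\rm (a)} or {\rm (b)} of Theorem \ref{main} holds. In particular, it admits one if no $G_i/K$ is marked with $*$ in Table \ref{tab}.
\end{corollary}

For a large factor, direct substitution gives $T(1.1)<22(1.21\kappa/a-1)$. Hence
\begin{equation}\label{est}
t\geq 22(1.21\,\kappa_i/a_i-1) \quad\Longrightarrow\quad t>\tau_i \quad\mbox{and}\quad 1+b_i\xi_i(t)^2<1.21/a_i.
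\end{equation}
This is often enough to apply the criterion by hand.

\begin{example}
Let $K=\SU(3)$. The possible factors are $\Gg_2$, which is small, and $\SO(8)$, $\SU(6)$, $\Eg_6$, $\Eg_7$, for which $1/a=6,10,36,126$ and $\kappa/a=2,\tfrac83,4,8$. {\it For $s\geq 3$, there is no invariant Einstein metric exactly when $\Gg_2$ is a factor and $\Eg_7$ is not.}

Indeed, suppose that $\Gg_2$ is a factor. Its constant satisfies $120<\tau_i\leq T(0.91)<160$. If $\Eg_7$ is absent, then by \eqref{est} condition (a) fails and the left side of (b) is less than $\tfrac43+1.21\cdot 52<120$. For $\Eg_7$ we have
$$
T(y)=\frac{2(8y^2-1)(1+125y^2)}{(y-1)(141y-1)}, \qquad T(1.2)<160<T(1.11),
$$
so $\xi(160)>1.11$ and $1+b\xi(160)^2>155$. Any further large factor contributes more than $6$, and (b) holds at $t=160$.

Thus $\Gg_2\times\SO(8)\times\Eg_7/\SU(3)$ admits an invariant Einstein metric, although by \cite{Es2} neither $\Gg_2\times\SO(8)/\SU(3)$ nor $\Gg_2\times\Eg_7/\SU(3)$ does.
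\end{example}

\begin{example}
Let $K=\SO(m)$ and $N:=m^2-m-4$. The spaces
$$
\SO(m+1)\times\SU(m)\times\SO(\tfrac{m(m-1)}2)/\SO(m), \qquad m\geq 7,
$$
admit no invariant Einstein metric. Here $\tau>N\geq 38$, and the two large factors have $\kappa/a\leq 2$ and $1/a=\tfrac{2m}{m-2},\tfrac N2$. By \eqref{est}, condition (a) fails and the left side of (b) is less than $5+0.605N<N$. In contrast, the spaces
$$
\SO(m+1)\times\SO(\tfrac{m(m-1)}2)\times\SO(\tfrac{(m-1)(m+2)}2)/\SO(m), \qquad m\geq 5,
$$
all admit one by Corollary \ref{easy}. The numbers $1/a$ of the two large factors add up to $(m+1)^2$, while the sphere has $\tau_i\leq T(\tfrac{m-2}{m-1})<m^2$.
\end{example}

\begin{remark}
For $\spg(m)\subset\sog(N)$ with $N=(m-1)(2m+1)$, the two Killing forms are $2m+2$ and $(N-2)(2m-2)$ times the trace form of $\mathbb{C}^{2m}$. Hence $a=\tfrac1{(m-1)(2m-3)}$, which is the value used in Lemma \ref{class}. The tables in the arXiv version of \cite{Es2} list a different value. With the value above, $\Spe(7)\times\SO(14)/\Spe(3)$ and $\Eg_6\times\SO(27)/\Spe(4)$, which appear there as non-existence cases, have two invariant Einstein metrics each by Theorem \ref{main}, (ii).
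\end{remark}

\end{document}
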